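\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}

\title[Tropical hypersurfaces with many singularities]{Tropical hypersurfaces with many singularities in fixed points}
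\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper determines, on a large scale, which tropical hypersurfaces come from algebraic hypersurfaces with a given collection of singularities in given generic points. Markwig, Markwig and Shustin \cite{MMS} called for a theory of tropical singularities and settled its first case, plane curves with one singular point in a prescribed position. We allow any number of singular points, of arbitrary types, in any dimension and any characteristic. The answer is then no longer a list of local pictures. We show that each singularity occupies as many lattice points of the dual subdivision as it imposes linear conditions, and that it has to find them near its own tropical position. When the Newton polytope is large compared with the orders of the singularities, this is the only restriction: the rescaled tropicalisation of the family converges to the set of subsolutions of a real Monge--Amp\`ere equation.

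Let $\K$ be an algebraically closed field with a valuation whose value group is dense in $\R$, and put $|c|=e^{-\val(c)}$. The \emph{tropical position} of $p\in(\K^*)^n$ is the vector of the numbers $\log|\cdot|$ of its coordinates. For a non-zero Laurent polynomial $f=\sum a_\omega(f)z^\omega$ in $z=(z_1,\ldots,z_n)$ we write
\[
 \trop f(x)=\max_\omega\big(\log|a_\omega(f)|+\langle\omega,x\rangle\big),\qquad x\in\R^n .
\]
The corner locus of this convex function is the tropical hypersurface of $f$.

Fix a subfield $k\subset\K$, and let $\fm\subset k[z^{\pm1}]$ be the ideal of the point $(1,\ldots,1)$. A \emph{singularity condition of order at most $\rho$} is an ideal $I$ with $\fm^\rho\subset I\subset\fm$. Its \emph{length} is $\dim_k k[z^{\pm1}]/I$. We say that $f$ \emph{satisfies $I$ in $p$} if $f(pz)\in I\otimes_k\K$, where $pz$ is the product in the torus. Thus $\fm^2$, of length $n+1$, asks for a singular point, and $\fm^m$ asks for a point of multiplicity at least $m$. For $n=2$, $u=z_1-1$ and $v=z_2-1$, the ideal $\langle v^2,u^2v,u^3\rangle$ of length $5$ is the condition for a cusp with a given tangent.

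Throughout, $Z$ denotes a collection of points $p_1,\ldots,p_r\in(\K^*)^n$ with tropical positions $x_1,\ldots,x_r$, together with singularity conditions $I_1,\ldots,I_r$ of order at most $\rho$ and of lengths $\ell_1,\ldots,\ell_r$. For a convex body $\Delta\subset\R^n$, let $\Sing(\Delta,Z)$ be the vector space of all $f$ with support in $\Delta$ which satisfy $I_i$ in $p_i$ for every $i$. Except in Section \ref{sec-hyp} we make the following genericity assumption.
\begin{enumerate}
\item[(G)] For every non-zero Laurent polynomial $P$ over $k$ in $nr$ variables,
\[
 \log|P(p_1,\ldots,p_r)|=\trop P(x_1,\ldots,x_r).
\]
\end{enumerate}
There are two basic cases. If the coordinates of the $x_i$ are linearly independent over $\Q$ modulo the $\Q$-span of $\val(k^*)$, then (G) holds for \emph{all} points $p_i$ with these positions. If $\K$ is the field of complex Puiseux series, $k\subset\C$, and the leading coefficients of the coordinates of the $p_i$ are algebraically independent over $k$, then (G) holds \emph{whatever} the positions are. In particular, the $x_i$ may coincide.

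\begin{example}\label{ex-intro}
Consider curves of bidegree $(d,d)$ which are singular in $2N$ generic points, where $N=\lfloor((d+1)^2-1)/6\rfloor$. Such curves exist by a count of constants.

Suppose first that $N$ points have position $(0,0)$ and the other $N$ have position $(2,1)$. By Corollary \ref{cor-transport}, the functions $\frac1d\trop f$ of all these curves have one and the same limit as $d\to\infty$, up to additive constants. Its corner locus has two vertices, $(0,0)$ and $(2,1)$. They are dual to the two halves into which the line $2\omega_1+\omega_2=3/2$ cuts the unit square.

Suppose next that the positions become equidistributed in $[0,1]^2$. Then the limit equals $\|x\|^2/2$ on this square.
\end{example}

In Section \ref{sec-ma} we recall the Monge--Amp\`ere measure $\MA(\varphi)$ of a convex function. For a tropical polynomial it puts on each vertex the volume of the dual cell. Section \ref{sec-family} contains the necessary condition, Theorem \ref{thm-hall}. It is an inequality of marriage type, and it holds for every member of $\Sing(\Delta,Z)$, with no restriction on $\Delta$ or on the combinatorial type.

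In Section \ref{sec-limit} we consider collections $Z_d$ of orders $o(d)$ for which the measures $d^{-n}\sum_i\ell_i\delta_{x_i}$ converge to a measure $\mu$ of mass less than $\vol(\Delta)$. Our main result, Theorem \ref{thm-main}, states that the limits of the functions $\frac1d\trop f$, for $f\in\Sing(d\Delta,Z_d)$, are exactly the convex functions $\varphi$ with slopes in $\Delta$ and
\[
 \MA(\varphi)\ge\mu .
\]
If the mass of $\mu$ equals $\vol(\Delta)$, the limit is unique, and the dual subdivisions converge to the optimal transport from $\Delta$ to $\mu$.

Section \ref{sec-hyp} shows that both (G) and the bound on the orders are needed. In Section \ref{sec-lift} we construct lifts. For singularities over vertices we give a necessary and a sufficient condition for a given tropical hypersurface to lift exactly, and the two differ only by a boundary layer of the dual cells. We do not close this gap. So our description is complete in the limit, but it falls short of a classification for each fixed $\Delta$.

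Let us compare with earlier work. One singular point was treated for surfaces in \cite{MMS2} and for hypersurfaces by Dickenstein and Tabera \cite{DT}. Closest to Theorem \ref{thm-hall} is the work of Kalinin \cite{Ka16,Ka17}. He bounded from below the area of the cells influenced by a multiple point of a plane curve, and added up these bounds to estimate the area of the Newton polygon. For general points of equal large multiplicity, the bound on the \emph{total} volume is due to K\"uchle \cite{Ku} in asymptotic form. Its exact form is now known by OpenAI's proof of Nagata's conjecture and its extensions (\cite{OAI}, see \cite{Ito}, and \cite{Bru} for a tropical account). Our results locate this volume inside the subdivision and give a converse.

Several ideas are borrowed. Varying one general point while the others stay fixed goes back to Xu \cite{Xu} and to Ein, K\"uchle and Lazarsfeld \cite{EKL}. Distributing multiple points among the cells of a subdivision is the idea of Dumnicki \cite{Du}, and Theorem \ref{thm-vertex} is a patchworking statement in the sense of Shustin \cite{Sh}. For simple points, the link between interpolation determinants and Monge--Amp\`ere equations is known from the work of Berman \cite{Be} and of Boucksom and Eriksson \cite{BE}.

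\section{Dual subdivisions and their relation to Monge--Amp\`ere measures}\label{sec-ma}

We collect the facts on convex functions that we need; see \cite[Chapter 1]{Gu} for details. We write $\|\cdot\|$ for the Euclidean norm, $D(t)$ for the closed ball of radius $t$ around the origin, and $\vol$ for the Lebesgue measure.

The \emph{subdifferential} of a convex function $\varphi:\R^n\to\R$ in $x$ is
\[
 \partial\varphi(x)=\{\omega\in\R^n\;|\;\varphi(y)\ge\varphi(x)+\langle\omega,y-x\rangle\text{ for all }y\}.
\]
For $B\subset\R^n$ let $\partial\varphi(B)$ be the union of the $\partial\varphi(x)$ with $x\in B$. This set is compact if $B$ is compact. The formula
\[
 \MA(\varphi)(B)=\vol\big(\partial\varphi(B)\big)
\]
defines a Borel measure, the \emph{Monge--Amp\`ere measure} of $\varphi$. Its restriction to an open set depends only on the restriction of $\varphi$ to that set.

If $\varphi=\trop f$, then $\partial\varphi(x)$ is the convex hull of the exponents for which the maximum is attained in $x$. It is the cell of the subdivision of the Newton polytope which is dual to $x$.

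Let $\Delta\subset\R^n$ be a convex body, i.e.\ a compact convex set with interior points. We denote by $\Conv(\Delta)$ the set of convex functions $\varphi$ on $\R^n$ with $\partial\varphi(\R^n)\subset\Delta$ and $\varphi(0)=0$, and give it the topology of locally uniform convergence. By the Arzel\`a--Ascoli theorem it is compact and metrisable. For $\varphi\in\Conv(\Delta)$ the total mass of $\MA(\varphi)$ is at most $\vol(\Delta)$.

\begin{lemma}\label{lem-usc}
Let $\varphi_d\to\varphi$ in $\Conv(\Delta)$, let $B$ be compact, and let $\eta_d\ge0$ tend to $0$. Then
\[
 \limsup_{d\to\infty}\vol\big(\partial\varphi_d(B)+D(\eta_d)\big)\le\MA(\varphi)(B).
\]
\end{lemma}

\begin{proof}
If $y_d\in B$ and $\omega_d\in\partial\varphi_d(y_d)$, then every limit point $(y,\omega)$ of $(y_d,\omega_d)$ satisfies $\omega\in\partial\varphi(y)$. As $B\times\Delta$ is compact, for every $\eta>0$ the set on the left lies in $\partial\varphi(B)+D(\eta)$ once $d$ is large. Now let $\eta\to0$.
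\end{proof}

We use the following theorem of McCann \cite{Mc}. If $\lambda$ and $\nu$ are probability measures on $\R^n$ and $\lambda$ is absolutely continuous, then there is a gradient of a convex function which pushes $\lambda$ forward to $\nu$, and this map is unique $\lambda$-almost everywhere. We call it the \emph{optimal transport} from $\lambda$ to $\nu$, and we use the same name for two measures of any equal finite mass.

\begin{lemma}\label{lem-unique}
Let $\varphi\in\Conv(\Delta)$ be such that $\MA(\varphi)$ has mass $\vol(\Delta)$, and let $T$ be the optimal transport from $\vol|_\Delta$ to $\MA(\varphi)$. Then for almost all $\omega\in\Delta$ the point $T(\omega)$ is the unique minimiser of $\varphi-\langle\omega,\cdot\rangle$. Moreover, $\varphi$ is determined by $\MA(\varphi)$.
\end{lemma}

\begin{proof}
The Legendre transform $\varphi^*$ is finite on a convex subset of $\Delta$ which contains $\partial\varphi(\R^n)$. This subset has full measure in $\Delta$, so it contains $\Int(\Delta)$. In almost all $\omega\in\Int(\Delta)$ the function $\varphi^*$ is differentiable, and there $\omega\in\partial\varphi(x)$ holds if and only if $x=\nabla\varphi^*(\omega)$. Hence $\nabla\varphi^*$ pushes $\vol|_\Delta$ forward to $\MA(\varphi)$, and $\nabla\varphi^*=T$ almost everywhere.

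This determines $\varphi^*$ on $\Int(\Delta)$ up to a constant. Since $\varphi(x)=\sup_{\omega\in\Int(\Delta)}(\langle\omega,x\rangle-\varphi^*(\omega))$ and $\varphi(0)=0$, it determines $\varphi$.
\end{proof}

\section{The tropicalisation of the family of hypersurfaces with singularities in fixed points}\label{sec-family}

In this section $\K$ may be any field with a real valuation, and $\cO$ denotes its valuation ring. The collection $Z$ satisfies (G), and hence so does each of its subcollections.

\subsection{Circuits and the exchange of one point}

We say that $g$ is \emph{dominated} by $f$ if $|a_\omega(g)|\le|a_\omega(f)|$ for all $\omega$. Then $\supp g\subset\supp f$ and $\trop g\le\trop f$. The first lemma is the decomposition of a vector of a valuated matroid into circuits, cf.\ \cite{MT}.

\begin{lemma}\label{lem-circuits}
Let $k'\subset\K$ be a subfield, let $W$ be a $k'$-vector space of Laurent polynomials over $k'$, and let $0\ne f\in W\otimes_{k'}\K$. Then $f=\sum_\gamma c_\gamma w_\gamma$ with finitely many non-zero $w_\gamma\in W$ and $c_\gamma\in\K^*$, such that each $c_\gamma w_\gamma$ is dominated by $f$. In particular,
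\[
 \trop f=\max_\gamma\,\trop(c_\gamma w_\gamma).
\]
\end{lemma}

\begin{proof}
We may replace $W$ by its subspace of polynomials with support in $\supp f$. Write a basis of $W$ as the rows of a matrix with columns indexed by $\supp f$. Among its maximal minors $\det_C$ choose one for which $|\det_C|/\prod_{\gamma\in C}|a_\gamma(f)|$ is largest.

Let $(w_\gamma)_{\gamma\in C}$ be the basis of $W$ which has the identity matrix in the columns $C$, and put $c_\gamma=a_\gamma(f)$. Then $f=\sum c_\gamma w_\gamma$. For $\omega\in\supp f\setminus C$, Cramer's rule and the choice of $C$ give
\[
 |a_\omega(w_\gamma)|=\frac{|\det_{(C\setminus\{\gamma\})\cup\{\omega\}}|}{|\det_C|}\le\frac{|a_\omega(f)|}{|a_\gamma(f)|}.
\]
So $c_\gamma w_\gamma$ is dominated by $f$. The last claim follows from this and the ultrametric inequality.
\end{proof}

The next lemma is the only place where (G) is used.

\begin{lemma}\label{lem-exchange}
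Let $0\neq f\in\Sing(\Delta,Z)$. For each $i$ there is a polynomial $g_i$ which is dominated by $f$, satisfies $I_j$ in $p_j$ for all $j\ne i$, and has
\[
 \log|g_i(p_i)|=\trop f(x_i).
\]
\end{lemma}

\begin{proof}
Let $k'$ be the field generated over $k$ by the coordinates of the $p_j$ with $j\ne i$. We claim that
\begin{equation}\label{eq-gauss}
 \log|w(p_i)|=\trop w(x_i)\qquad\text{for all }0\ne w\in k'[z^{\pm1}].
\end{equation}
After clearing denominators we have $w=\sum_\omega P_\omega((p_j)_{j\ne i})z^\omega$ with polynomials $P_\omega$ over $k$. Apply (G) to $\sum P_\omega z^\omega$ and to each non-zero $P_\omega$. This shows that both sides of \eqref{eq-gauss} equal $\max_\omega\big(\trop P_\omega((x_j)_{j\ne i})+\langle\omega,x_i\rangle\big)$.

The conditions in the points $p_j$, $j\ne i$, are linear equations over $k'$. Let $W$ be their solution space, and decompose $f$ as in Lemma \ref{lem-circuits}. For some $\gamma$ we have $\trop(c_\gamma w_\gamma)(x_i)=\trop f(x_i)$. By \eqref{eq-gauss} we can take $g_i=c_\gamma w_\gamma$.
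\end{proof}

\subsection{Integral bases of jets}

Let $A_i$ be the quotient of $\K[z^{\pm1}]$ by the ideal of all polynomials which satisfy $I_i$ in $p_i$. It has dimension $\ell_i$. Let $M_i\subset A_i$ be the $\cO$-algebra spanned by the classes of the monomials $(z/p_i)^\omega$, $\omega\in\Z^n$. By definition,
\begin{equation}\label{eq-integral}
 \trop g(x_i)\le\log|c|\quad\Longrightarrow\quad\text{the class of $g$ lies in }cM_i\qquad(c\in\K^*).
\end{equation}
Put
\[
 S=\{\alpha\in\Z_{\ge0}^n\;|\;\alpha_1+\ldots+\alpha_n\le\rho-1\}.
\]
Modulo $\fm^\rho$, each Laurent monomial is an integral combination of the $z^\alpha$ with $\alpha\in S$, by the binomial expansion around $(1,\ldots,1)$. Hence the $(z/p_i)^\alpha$, $\alpha\in S$, generate the $\cO$-module $M_i$. Choose a minimal subset $S_i\subset S$ which still gives generators. They form a basis, since a linear relation among them, divided by its largest coefficient, would make one of them redundant. Thus $\#S_i=\ell_i$.

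\begin{construction}\label{con-h}
Let $0\ne f\in\Sing(\Delta,Z)$, let $\varphi=\trop f$, and let $b_1,\ldots,b_r\in\Z^n$ be arbitrary. With $g_j$ from Lemma \ref{lem-exchange}, set
\[
 h_{j,\alpha}=\frac{g_j}{g_j(p_j)}\cdot\Big(\frac{z}{p_j}\Big)^{\alpha+b_j},\qquad\alpha\in S_j .
\]
These polynomials have the following properties.
\begin{enumerate}
\item[(a)] The class of $h_{j,\alpha}$ in $A_i$ is zero for $i\ne j$.
\item[(b)] The classes of the $h_{j,\alpha}$, $\alpha\in S_j$, form an $\cO$-basis of $M_j$.
\item[(c)] $\trop h_{j,\alpha}(y)\le\varphi(y)-\varphi(x_j)+\langle\alpha+b_j,y-x_j\rangle$ for all $y\in\R^n$.
\end{enumerate}
Here (a) and (c) are immediate from Lemma \ref{lem-exchange}. For (b), the class of $g_j/g_j(p_j)$ lies in $M_j$ by \eqref{eq-integral}, and it differs from $1$ by a nilpotent element. So it is a unit of $M_j$, as is $(z/p_j)^{b_j}$.
\end{construction}

\subsection{Lattice points assigned to the singularities}

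Keep $f$ and $\varphi$, and fix a real number $a>0$. We pull the dual subdivision apart by moving the cell dual to $y$ by the vector $ay$. The moved cells are the subdifferentials of
\[
 \psi(y)=\varphi(y)+\tfrac a2\|y\|^2,\qquad\text{namely}\qquad\partial\psi(y)=\partial\varphi(y)+ay .
\]
Each $\omega\in\R^n$ lies in $\partial\psi(y)$ for exactly one $y=y(\omega)$, the minimiser of $\psi-\langle\omega,\cdot\rangle$. For this $y$ and all $x$,
\begin{equation}\label{eq-strong}
 \psi(x)\ge\psi(y)+\langle\omega,x-y\rangle+\tfrac a2\|x-y\|^2 .
\end{equation}
Put $R=\rho+\sqrt n$, and let
\[
 \Omega_i=\Z^n\cap\bigcup_{\|y-x_i\|\le R/a}\big(\partial\varphi(y)+ay\big)
\]
be the finite set of lattice points in the moved cells near $x_i$.

\begin{theorem}\label{thm-hall}
Let $Z$ satisfy \textup{(G)}, let $0\ne f\in\Sing(\Delta,Z)$ and let $a>0$. Then for every $J\subset\{1,\ldots,r\}$,
\[
 \sum_{i\in J}\ell_i\;\le\;\#\bigcup_{i\in J}\Omega_i .
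\]
Equivalently, we can assign $\ell_i$ lattice points of $\Omega_i$ to each $p_i$ so that no lattice point is used twice.
\end{theorem}

\begin{proof}
The equivalence is Hall's marriage theorem. To prove the inequality, use Construction \ref{con-h} with $b_j$ a lattice point nearest to $ax_j$. For $\alpha\in S_j$ and $\beta=\alpha+b_j$ we have $\|\beta-ax_j\|\le R$. Hence, for all $y$,
\[
 \langle\beta,y-x_j\rangle-\tfrac a2\big(\|y\|^2-\|x_j\|^2\big)
 =\langle\beta-ax_j,y-x_j\rangle-\tfrac a2\|y-x_j\|^2\le\frac{R^2}{2a}.
\]
Together with (c) this gives
\[
 \trop h_{j,\alpha}(y)\le\psi(y)-\psi(x_j)+\frac{R^2}{2a}.
\]
Let $cz^\omega$ be a term of $h_{j,\alpha}$, and take $y=y(\omega)$. By \eqref{eq-strong} we get, for every $i$,
\begin{align}
 \log|c|+\langle\omega,x_i\rangle&\le\trop h_{j,\alpha}(y)+\langle\omega,x_i-y\rangle\notag\\
 &\le\psi(x_i)-\psi(x_j)+\frac{R^2}{2a}-\frac a2\|x_i-y\|^2 .\label{eq-decay}
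\end{align}
If $\omega\notin\Omega_i$, then $\|x_i-y\|>R/a$, and \eqref{eq-decay} is strictly less than $\psi(x_i)-\psi(x_j)$.

Let $\Omega=\bigcup_{i\in J}\Omega_i$. For $j\in J$, let $h'_{j,\alpha}$ be the sum of those terms of $h_{j,\alpha}$ whose exponent lies in $\Omega$. By (a) and (b), the classes of the $h_{i,\gamma}$, with $i\in J$ and $\gamma\in S_i$, form a basis of $\bigoplus_{i\in J}A_i$. Express the classes of the $h'_{j,\alpha}$ in this basis. The resulting square matrix is $1-N$, where $N$ comes from the omitted terms. By \eqref{eq-integral}, (b) and \eqref{eq-decay},
\[
 \log|N_{(j,\alpha),(i,\gamma)}|<\psi(x_i)-\psi(x_j).
\]

The determinant of $1-N$ is $1$ plus a signed sum of products of entries of $N$ along disjoint cycles. Along a cycle the right hand sides above add up to zero, so each such product has absolute value less than $1$. Thus $\det(1-N)\ne0$. It follows that the $\sum_{j\in J}\ell_j$ polynomials $h'_{j,\alpha}$ are linearly independent. They all have support in $\Omega$.
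\end{proof}

The parameter $a$ selects a scale in $\R^n$. In terms of volumes we obtain the following inequality.

\begin{corollary}\label{cor-local}
Let $0\ne f\in\Sing(\Delta,Z)$ and $\varphi=\trop f$. Let $B$ be a compact subset of some ball of radius $t$, and let $\varepsilon>0$. Then
\[
 \sum_{x_i\in B}\ell_i\;\le\;\vol\Big(\partial\varphi\big(B+D(\varepsilon)\big)+D\big(R(2+t/\varepsilon)\big)\Big).
\]
\end{corollary}

\begin{proof}
Take $a=R/\varepsilon$ and $J=\{i\;|\;x_i\in B\}$. For $y\in B+D(\varepsilon)$ the vectors $ay$ lie in one ball of radius $R(1+t/\varepsilon)$. A compact set $E$ contains at most $\vol(E+D(\sqrt n))$ lattice points, and $\sqrt n\le R$.
\end{proof}

\section{Classification of the limits of tropical hypersurfaces with singularities in fixed points}\label{sec-limit}

Fix a convex body $\Delta$. For each positive integer $d$ let $Z_d$ be a collection which satisfies (G) and has conditions of order at most $\rho_d$. We assume that
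\[
 \rho_d/d\longrightarrow0 .
\]
We record the distribution of the singularities, and the shape of a non-zero polynomial $f$ with support in $d\Delta$, by
\[
 \mu_d=\frac1{d^n}\sum_i\ell_i\,\delta_{x_i}
 \qquad\text{and}\qquad
 \varphi_f=\frac{\trop f-\trop f(0)}{d}\in\Conv(\Delta).
\]
The function $\varphi_f$ determines the tropical hypersurface of $f$ with its weights. So the tropical hypersurfaces of our family are described by the set
\[
 \mathcal T_d=\{\varphi_f\;|\;0\ne f\in\Sing(d\Delta,Z_d)\}\subset\Conv(\Delta).
\]

We first pass to the limit in Corollary \ref{cor-local}. In this step the valued field is arbitrary and may depend on $d$.

\begin{lemma}\label{lem-necessary}
Let $\mu$ be a finite measure with $\liminf_d\mu_d(U)\ge\mu(U)$ for all open sets $U$. If $\varphi$ is a limit point of a sequence $\varphi_d\in\mathcal T_d$, then $\MA(\varphi)\ge\mu$.
\end{lemma}

\begin{proof}
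We may assume that $\varphi_d\to\varphi$. Let $B$ be compact and $\varepsilon>0$. Apply Corollary \ref{cor-local} to $B+D(\varepsilon)$ and divide by $d^n$. Since $\rho_d/d\to0$, we obtain
\[
 \mu_d\big(B+D(\varepsilon)\big)\le\vol\Big(\partial\varphi_d\big(B+D(2\varepsilon)\big)+D(\eta_d)\Big)
\]
with $\eta_d\to0$. The lower limit of the left side is at least $\mu(B)$. By Lemma \ref{lem-usc}, $\mu(B)\le\MA(\varphi)(B+D(2\varepsilon))$. Letting $\varepsilon\to0$ gives $\mu(B)\le\MA(\varphi)(B)$. By inner regularity the same holds for all Borel sets.
\end{proof}

For the converse we use up all remaining parameters by asking the hypersurface to pass through further points. If their positions are chosen well, Lemma \ref{lem-necessary} leaves only one possible limit.

\begin{lemma}\label{lem-sufficient}
Assume that $\mu_d$ converges weakly to a compactly supported measure $\mu$ with $\mu(\R^n)<\vol(\Delta)$. Then every $\varphi\in\Conv(\Delta)$ with $\MA(\varphi)\ge\mu$ is the limit of a sequence $\varphi_d\in\mathcal T_d$, $d\gg0$.
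\end{lemma}

Here weak convergence is tested against bounded continuous functions, so the total masses converge as well.

\begin{proof}
We first reduce to the case where $\MA(\varphi)$ has mass $\vol(\Delta)$. Let $h_\Delta(x)=\max_{\omega\in\Delta}\langle\omega,x\rangle$. For $C>0$ the function $\varphi^C=\max(\varphi,h_\Delta-C)$ lies in $\Conv(\Delta)$. It agrees with $\varphi$ on any given ball once $C$ is large. Hence $\varphi^C\to\varphi$, and $\MA(\varphi^C)\ge\mu$ for large $C$. For $\omega\in\Int(\Delta)$ the function $\varphi^C-\langle\omega,\cdot\rangle$ tends to infinity at infinity and so has a minimum. Thus $\MA(\varphi^C)$ has mass $\vol(\Delta)$. The set of limits of sequences $\varphi_d\in\mathcal T_d$ is closed, so we may replace $\varphi$ by $\varphi^C$.

Now $\nu=\MA(\varphi)-\mu$ is a measure of positive mass $\vol(\Delta)-\mu(\R^n)$. Put
\[
 N_d=\#(d\Delta\cap\Z^n)-1-\sum_i\ell_i .
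\]
Then $N_d/d^n\to\nu(\R^n)$. For large $d$ choose points $y_1,\ldots,y_{N_d}\in\R^n$, depending on $d$, such that $d^{-n}\sum_s\delta_{y_s}\to\nu$ weakly.

Adjoin to $\K$ independent variables, grouped as $N_d$ points $q_s$ of the torus. Extend the valuation to the resulting field $\K'$ by the rule $\log|P(q_1,\ldots,q_{N_d})|=\trop P(y_1,\ldots,y_{N_d})$ for polynomials $P$ over $\K$. Add the points $q_s$ to $Z_d$, each with the condition $\fm$ of length one. The enlarged collection satisfies (G), as one sees by expanding a polynomial over $k$ with respect to the new variables. Its total length is $\#(d\Delta\cap\Z^n)-1$. So some non-zero polynomial $f'_d$ over $\K'$ with support in $d\Delta$ satisfies all its conditions.

By Lemma \ref{lem-necessary}, every limit point $\varphi'$ of the $\varphi_{f'_d}$ has $\MA(\varphi')\ge\mu+\nu=\MA(\varphi)$. The mass of $\MA(\varphi')$ is at most $\vol(\Delta)$, so the two measures are equal, and $\varphi'=\varphi$ by Lemma \ref{lem-unique}. As $\Conv(\Delta)$ is compact, $\varphi_{f'_d}\to\varphi$.

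It remains to return to $\K$. Apply Lemma \ref{lem-circuits} to the extension $\K\subset\K'$ and to $W=\Sing(d\Delta,Z_d)$. It gives $w_\gamma\in W$ and $c_\gamma\in\K'$ with
\[
 \trop f'_d=\max_\gamma\big(\log|c_\gamma|+\trop w_\gamma\big).
\]
The value group of $\K$ is dense. Hence we can choose $e_\gamma\in\K^*$ such that $\log|e_\gamma|$ differs from $\log|c_\gamma|$ by at most $1$, and such that for each $\omega$ the non-zero ones among the numbers $|e_\gamma a_\omega(w_\gamma)|$ are distinct. Then there is no cancellation in $f_d=\sum e_\gamma w_\gamma\in W$, and $|\trop f_d-\trop f'_d|\le1$. Therefore $\varphi_{f_d}\to\varphi$.
\end{proof}

The two lemmas give the classification.

\begin{theorem}\label{thm-main}
Let $\Delta\subset\R^n$ be a convex body. Let $Z_d$ be collections which satisfy \textup{(G)}, with arbitrary singularity conditions of orders at most $\rho_d=o(d)$. Assume that $\mu_d$ converges weakly to a compactly supported measure $\mu$ with $\mu(\R^n)<\vol(\Delta)$. Then for $\varphi\in\Conv(\Delta)$ the following are equivalent:
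\begin{itemize}
\item there are non-zero $f_d\in\Sing(d\Delta,Z_d)$, for all large $d$, with $\varphi_{f_d}\to\varphi$;
\item there are such $f_d$ for some sequence of $d$ tending to infinity;
\item $\MA(\varphi)\ge\mu$.
\end{itemize}
In other words, $\mathcal T_d$ converges to $\{\varphi\in\Conv(\Delta)\;|\;\MA(\varphi)\ge\mu\}$ in the Hausdorff distance, for any metric inducing the topology of $\Conv(\Delta)$.
\end{theorem}

The limit depends neither on the characteristic nor on the types of the singularities, except through their lengths. When the singularities use up almost all parameters, it shrinks to a single function.

\begin{corollary}\label{cor-transport}
Let $Z_d$ be as in Theorem \ref{thm-main}, but with $\mu(\R^n)=\vol(\Delta)$. Let $f_d\in\Sing(d\Delta,Z_d)$ be any non-zero polynomials. Then $\varphi_{f_d}$ converges to the unique $\varphi\in\Conv(\Delta)$ with $\MA(\varphi)=\mu$.

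Let $T$ be the optimal transport from $\vol|_\Delta$ to $\mu$. For almost every $\omega\in\Delta$, the point $d\omega$ lies in the Newton polytope of $f_d$ for large $d$, and the points whose dual cell contains $d\omega$ converge to $T(\omega)$.
\end{corollary}

\begin{proof}
Each limit point $\varphi$ satisfies $\MA(\varphi)\ge\mu$ by Lemma \ref{lem-necessary}, and comparing masses gives equality. Lemma \ref{lem-unique} and compactness prove the first claim.

The points whose dual cell contains $d\omega$ are the minimisers of the convex function $\varphi_{f_d}-\langle\omega,\cdot\rangle$. For almost all $\omega$ its limit has the unique minimiser $T(\omega)$. So for any sphere centred at $T(\omega)$ and large $d$, the function is larger on the sphere than at the centre. It then has minimisers, and they all lie inside the sphere.
\end{proof}

For instance, let the singular points have only finitely many positions $v_1,\ldots,v_s$, independent of $d$. Then the limit subdivision of $\Delta$ has the cells $\partial\varphi(v_j)$, of volumes $\mu(\{v_j\})$, and a wall between two cells is orthogonal to the difference of the two positions. This gives the first part of Example \ref{ex-intro}. In the second part $T$ is the identity.

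\section{Points in special position and singularities of large order}\label{sec-hyp}

We check that the two hypotheses on $Z_d$ in Theorem \ref{thm-main} cannot be omitted. Let $\Delta=[0,1]^n$ with $n\ge2$.

\begin{example}
Take $\lfloor d^n/(2n+2)\rfloor$ distinct points of tropical position $0$ on the subtorus $\{z_1=1\}$, each with the condition $\fm^2$. They violate (G), and $\mu=\frac12\delta_0$. The polynomial $(z_1-1)^2$ is singular in all of them. Its functions $\varphi_f$ tend to $0$, and $\MA(0)=0$.
\end{example}

\begin{example}\label{ex-large}
Fix $0<c<1$ and take one generic point $p$ of position $0$, with the condition $\fm^m$ for $m=\lfloor cd\rfloor$. Then $\mu=\frac{c^n}{n!}\delta_0$. If $u$ is the first coordinate of $p$, the polynomial $(z_1-u)^m$ satisfies the condition. The limit of its functions $\varphi_f$ depends on one coordinate only, so its Monge--Amp\`ere measure is zero. Thus $\rho_d=o(d)$ cannot be weakened to $\rho_d\le cd$ for any $c>0$.

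The same polynomial shows that the cells in Theorem \ref{thm-hall} have to be enlarged. Its Newton polytope has $m+1$ lattice points, whereas the length of the condition is $\binom{m+n-1}{n}$.
\end{example}

\begin{remark}
For a fixed number of points in the plane with multiplicities proportional to $d$, already the question whether $\mathcal T_d$ is empty is the classical interpolation problem. It contains Nagata's conjecture \cite{OAI}. For unequal multiplicities it is the subject of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture, which to our knowledge is open. Our method does not reach this range.
\end{remark}

\section{Algebraic lifts of tropical hypersurfaces with singularities in fixed points}\label{sec-lift}

\subsection{Singularities over vertices}

Theorem \ref{thm-main} realises a given convex function approximately. If all singular points lie over vertices, a given tropical hypersurface can be realised exactly. For a lattice polytope $\sigma$ put
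\[
 \sigma^+=(\sigma\cap\Z^n)+S,\qquad
 \sigma^-=\{\omega\in\Z^n\;|\;\omega+S\subset\Int(\sigma)\},
\]
with $S$ as in Section \ref{sec-family}. For $x\in\R^n$ let $\ell(x)$ be the sum of the $\ell_i$ over all $i$ with $x_i=x$.

\begin{theorem}\label{thm-vertex}
Let $Z$ satisfy \textup{(G)}, and let $\varphi=\trop F$ for some non-zero Laurent polynomial $F$ over $\K$ with support in $\Delta$.
\begin{enumerate}
\item If $\varphi=\trop f$ for some $f\in\Sing(\Delta,Z)$, then $\ell(x)\le\#\,\partial\varphi(x)^+$ for all $x$.
\item If $\ell(x_i)<\#\,\partial\varphi(x_i)^-$ for all $i$, then $\varphi=\trop f$ for some $f\in\Sing(\Delta,Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $J=\{i\;|\;x_i=x\}$, and use Construction \ref{con-h} with all $b_j=0$. The $h_{j,\alpha}$ with $j\in J$ give an $\cO$-basis of $M=\bigoplus_{i\in J}M_i$. As $g_j$ is dominated by $f$, a term $cz^\omega$ of $h_{j,\alpha}$ with $\omega\notin\partial\varphi(x)^+$ has $\log|c|+\langle\omega,x\rangle<0$. By \eqref{eq-integral}, omitting these terms does not change the classes in $M$ modulo the maximal ideal of $\cO$. So the truncated polynomials still give a basis, and they are $\ell(x)$ independent polynomials with support in $\partial\varphi(x)^+$.

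(2) Let $x$ be one of the positions $x_i$, and let $J$ be as above. By assumption, some non-zero polynomial with support in $\partial\varphi(x)^-$ satisfies the conditions indexed by $J$. Apply Construction \ref{con-h} to this polynomial and this subcollection, with all $b_j=0$. We get polynomials $h_{j,\alpha}$, $j\in J$, with support in the interior of $\partial\varphi(x)$ and with $\trop h_{j,\alpha}(x)\le0$, whose classes form a basis of $\bigoplus_{i\in J}M_i$.

Choose $c_x\in\K^*$ with $\log|c_x|=\varphi(x)$, for example the value of a largest term of $F$ in a point $p_j$, $j\in J$. Put $H_{j,\alpha}=c_xh_{j,\alpha}$. If $cz^\omega$ is a term of $H_{j,\alpha}$, then
\[
 \log|c|+\langle\omega,y\rangle\le\varphi(x)+\langle\omega,y-x\rangle\le\varphi(y)\qquad\text{for all }y.
\]
The second inequality is strict for $y\ne x$, because $\omega$ is an interior point of $\partial\varphi(x)$.

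Do this for all positions $x$, and consider the free $\cO$-module $M=\bigoplus_{i=1}^r c_{x_i}M_i$. By \eqref{eq-integral}, the classes of all $H_{j,\alpha}$ lie in $M$. By the strict inequality, their components in the summands with $x_i\ne x_j$ vanish modulo the maximal ideal of $\cO$. Hence these classes form a basis of $M$.

The class of $F$ lies in $M$ as well. So there are $\lambda_{j,\alpha}\in\cO$ with
\[
 f=F-\sum\lambda_{j,\alpha}H_{j,\alpha}\in\Sing(\Delta,Z).
\]
We have $\trop f\le\varphi$. The coefficients of $f$ and $F$ agree at the vertices of the dual subdivision, since these are not interior points of $n$-dimensional cells. As $\varphi$ is the maximum of the terms at these vertices, $\trop f=\varphi$.
\end{proof}

\subsection{Lifts without further singularities}

A member of $\Sing(\Delta,Z)$ may have more or worse singularities than we asked for. For multiple points in characteristic zero this does not affect the classification.

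\begin{proposition}
In Theorem \ref{thm-main}, let $n\ge2$, let $\K$ have characteristic zero, and let $I_i=\fm^{m_i}$ with $2\le m_i\le\rho_d$. If $\MA(\varphi)\ge\mu$, then the $f_d$ with $\varphi_{f_d}\to\varphi$ can be chosen so that, for large $d$, the hypersurface $\{f_d=0\}\subset(\K^*)^n$ has an ordinary $m_i$-fold point in each $p_i$ and no other singularity.
\end{proposition}

\begin{proof}
Let $S'$ be the set of exponents of the monomials of degree at most $\rho_d$, and let $A=\{\omega\in\Z^n\;|\;\omega+S'\subset d\Delta\}$. Then $\#A/d^n\to\vol(\Delta)$. So for large $d$ some non-zero member of $W=\Sing(d\Delta,Z_d)$ has support in $A$. Lemma \ref{lem-exchange} gives polynomials $g_i$ with support in $A$ which satisfy all conditions but the $i$-th and do not vanish in $p_i$.

The products of $g_i$ with the forms of degree $m_i$ in $z-p_i$ lie in $W$. So every form of degree $m_i$ occurs as the leading form of a member in $p_i$, and a general member has an ordinary $m_i$-fold point there.

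Let $q$ be any other point of the torus. Choose a polynomial $L$ of degree one which vanishes in $q$ and in no $p_i$, and choose $\omega\in A$. The class of $L$ is a unit in $\bigoplus A_i$. By Construction \ref{con-h} with all $b_j=0$, the polynomials with support in $A+S$ map onto $\bigoplus A_i$. Hence $z^\omega-Lh\in W$ for one such polynomial $h$, and this member does not vanish in $q$. So the $p_i$ are the only base points of $W$ in the torus.

By Bertini's theorem, the members with the required singularities include a dense Zariski open subset $U\subset W$, which we may take to be invariant under scaling. Fix $g\in U$. For any non-zero $f\in W$ we have $f+cg\in U$ for all but finitely many $c\in\K$. On any given compact set, $\trop(f+cg)=\trop f$ once $|c|$ is small enough. We apply this to the $f_d$ of Theorem \ref{thm-main} and to the balls $D(d)$.
\end{proof}

\end{document}
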